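\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brank}{\underline{\mathrm{R}}}
\newcommand{\bmc}{\underline{\mathrm{mc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On Matrix Multiplication and Identity Testing via Row Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Andrews: over any field of characteristic zero, the closure of $n$-variate circuits with $s$ multiplication gates has an explicit degree-two hitting set generator of seed length $8\sqrt{n}\,\brank^{-1}(6s+1)$, where $\brank(k)$ is the border rank of multiplying two $k\times k$ matrices.
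The original argument relies on the straightening law, the radicality of determinantal ideals, trace branching programs, and the Baur--Strassen theorem.
We need none of these.
A single diagonal scaling makes any polynomial that vanishes on low-rank matrices invariant under downward row operations, and one block elimination then finds the matrix multiplication tensor among its cubic terms.
The leading constant also improves, from $8$ to $6+o(1)$.
\end{abstract}

\section{Introduction}

The number of arithmetic operations needed to multiply two $k\times k$ matrices is $k^{\omega+o(1)}$ for a constant $\omega\ge 2$ whose value is still unknown.
Strassen \cite{Str69} showed that $\omega<3$, and a recent preprint \cite{Ope26} brings the bound over the complex numbers down to $9/4$.
In the other direction, the border rank $\brank(k)$ of this problem, which determines $\omega$, is at least $2k^2-\log_2k-1$ \cite{LM18}.

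Polynomial identity testing asks whether a given algebraic circuit computes zero.
Evaluation at a random point answers the question with high probability \cite{Sch80,Zip79}, and strong circuit lower bounds would allow the randomness to be removed \cite{KI04}.
Andrews \cite{And22} discovered that a bound as weak as $\omega>2$ already gives a non-trivial deterministic test for circuits of slightly superlinear size.
His test evaluates the circuit on matrices of low rank, and its correctness rests on a lower bound for every nonzero polynomial that vanishes on such matrices.

That lower bound builds on a structure theorem of Andrews and Forbes \cite{AF22}, who use the straightening law to degenerate any nonzero member of a determinantal ideal to a product of minors.
The later work of Dey and Guo \cite{DG25}, which obtains exact reductions in place of approximate ones, also goes through the straightening law.
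We know of no earlier proof of Andrews's theorem that avoids this machinery.
Here we give one that uses only elementary manipulations of matrices and polynomials.

\subsection{Our Results}

We reprove the main theorem of \cite{And22} in full, with the same generator and a somewhat shorter seed.

\begin{theorem*}[see Theorem~\ref{thm:hsg}]
Over a field of characteristic zero, the closure of $n$-variate circuits of multiplicative complexity $s$ is hit by an explicit degree-two generator of seed length at most
\[
\min\{8\sqrt n,\ 6\lceil\sqrt n\,\rceil\}\cdot\brank^{-1}(6s+1).
\]
\end{theorem*}

Along the way, we show that a nonzero polynomial vanishing on all matrices of rank less than $r$ has border multiplicative complexity at least $\frac16\brank(\lfloor r/3\rfloor)$.
The corresponding bound in \cite{And22} is $\frac16\brank(r/4)$.
Neither of our two theorems depends on an outside result.
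We quote known bounds on $\brank(k)$ only to derive numerical corollaries.

\subsection{Our Techniques}

Let $f\ne0$ vanish on all matrices of rank less than $3k$.
We want to extract from $f$ the matrix multiplication tensor $\tr(ABC)$, where $A,B,C$ are $k\times k$.
Andrews first replaces $f$ by a product of principal minors, and then evaluates each minor on a cyclic block matrix by counting cycle covers.
Our point is that there is no need to know which polynomial $f$ degenerates to.
It is enough to reach some polynomial $h$ that is unchanged when a multiple of one row is added to a later row, and that has nonzero derivatives along the diagonal at the identity matrix.

Such an $h$ is easy to find.
We take the lowest-order term in $\eps$ of $f(YTZ)$, where $T=\diag(\eps,\eps^2,\ldots,\eps^r)$ and $r$ is the least rank at which $f$ does not vanish.
This term is invariant because $TLT^{-1}$ tends to $I$ whenever $L$ is lower triangular with unit diagonal.
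It involves every row of $Z$ because $r$ is minimal, and this supplies the nonzero derivatives.

Invariance then lets us run Gaussian elimination inside $h$:
\[
h\begin{pmatrix}I&B&0\\0&I&C\\A&0&I\end{pmatrix}
=h\begin{pmatrix}I&B&0\\0&I&C\\0&0&I+ABC\end{pmatrix}.
\]
The left side is no harder to compute than $h$.
On the right side, the terms that are linear in each of $A$, $B$, and $C$ visibly add up to $\tr(\Lambda^{\top}ABC)$, where $\Lambda$ is a block of the gradient of $h$.
This block is triangular with nonzero diagonal, so we have found the matrix multiplication tensor.
A short induction on the circuit bounds its border rank.

Several ingredients come from earlier work.
The generator and the plan of degenerating $f$ are due to Andrews and Forbes \cite{AF22}.
The target $\tr(ABC)$ and the use of a cyclic block matrix are due to Andrews \cite{And22}, following Valiant \cite{Val79}.
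Our scaling argument is a simple instance of the principle that generic initial forms are fixed by triangular substitutions \cite{Gal74,BaSt87}, which Draisma, Kahle, and Wiersig \cite{DKW21} applied to the sparsity of polynomials vanishing on low-rank matrices.
The bound on tensor rank in terms of multiplicative complexity is classical \cite{Str73,BS83}, and our proof of it is an inhomogeneous version of an induction used by Brand, Kaski, and Wang \cite[Section~2]{BKW26}.
What we add is the observation that invariance on one side suffices, together with the direct argument that this makes possible.

\section{Preliminaries}

Fix a field $\F$ of characteristic zero.
As $\F$ is infinite, a nonzero polynomial over $\F$ takes a nonzero value at some point with coordinates in $\F$.
A square matrix is \emph{unit lower triangular} if it has ones on the diagonal and zeros above it.

\subsection{Algebraic Circuits and Border Complexity}

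An \emph{algebraic circuit} builds a polynomial from variables and constants using addition and multiplication gates of fan-in two.
Its wires may scale the values they carry by constants.
Its \emph{multiplicative complexity} counts only the multiplication gates, so affine substitutions and scalar multiples are free.

Let $\eps$ be an indeterminate.
The symbol $O(\eps^j)$ stands for $\eps^j$ times a polynomial over $\F$ in $\eps$ and the other variables.
The \emph{border multiplicative complexity} $\bmc(f)$ of a polynomial $f$ over $\F$ is the least multiplicative complexity of a circuit over $\F(\eps)$ that computes $f+O(\eps)$.
The \emph{closure} of the circuits of multiplicative complexity $s$ consists of all $f$ with $\bmc(f)\le s$.

\subsection{Polynomial Identity Testing}

A polynomial map $\mathcal G:\F^\ell\to\F^n$ \emph{hits} a class of $n$-variate polynomials if $f\circ\mathcal G\neq0$ for each nonzero $f$ in the class.
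Such a map is called a \emph{hitting set generator} of \emph{seed length} $\ell$, and its \emph{degree} is the largest degree of its coordinates.
We analyze the following map from \cite{AF22,And22}.

\begin{construction}\label{cons:gen}
For $N,t\ge1$, let $\mathcal G_{N,t}(Y,Z)=YZ$, where $Y$ is an $N\times t$ matrix and $Z$ is a $t\times N$ matrix.
\end{construction}

This map has degree two and seed length $2Nt$.
Its image is the set of $N\times N$ matrices of rank at most $t$.

\subsection{Complexity of Matrix Multiplication}

Let $A,B,C$ be disjoint sets of variables.
The \emph{trilinear part} of a polynomial in $A,B,C$ is the sum of its terms that have degree exactly one in each of the three sets.
A \emph{tensor} is a polynomial equal to its trilinear part, and a \emph{rank-one tensor} is a product $a(A)\,b(B)\,c(C)$ of linear forms.
The \emph{border rank} of a tensor $\tau$ over $\F$ is the least number of rank-one tensors over $\F(\eps)$ whose sum is $\tau+O(\eps)$.
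An invertible linear change of the variables $A$, defined over $\F$, preserves border rank.

We write $\brank(k)$ for the border rank of the matrix multiplication tensor $\tr(ABC)$, where $A,B,C$ are $k\times k$ matrices of variables, and we set $\brank^{-1}(t)=\min\{k\ge1:\brank(k)\ge t\}$.
The next two bounds are needed only for the corollaries.

\begin{theorem}[\cite{Bin80}; see {\cite[Chapter~15]{BCS97}}]\label{thm:bini}
Let $\omega$ be the exponent of matrix multiplication over $\F$.
Then $\brank(k)\ge k^\omega$ for all $k\ge1$.
\end{theorem}

\begin{theorem}[\cite{LM18}]\label{thm:lm}
For all $k\ge1$, we have $\brank(k)\ge2k^2-\log_2k-1$.
\end{theorem}

The second bound is stated over $\mathbb C$ in \cite{LM18}.
It holds over $\F$ too, since the finitely many constants in a decomposition generate a field that embeds in $\mathbb C$.

The following lemma connects circuits to tensors.

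\begin{lemma}\label{lem:trilinear}
The trilinear part of any $p\in\F[A,B,C]$ has border rank at most $6\,\bmc(p)$.
\end{lemma}

\begin{proof}
Take a circuit over $\F(\eps)$ with $s=\bmc(p)$ multiplication gates that computes $\tilde p=p+O(\eps)$.
Let $u_i$ and $v_i$ be the homogeneous linear parts of the two polynomials multiplied at the $i$th such gate.
Let $J$ be the ideal of $\F(\eps)[A,B,C]$ generated by $u_1v_1,\ldots,u_sv_s$.

Modulo $J$, every polynomial computed in the circuit is congruent to the sum of its constant and linear parts.
Indeed, this is true of the inputs, it is preserved by linear combinations, and at the $i$th multiplication gate it is preserved because
\[
(\alpha+u_i)(\beta+v_i)\equiv\alpha\beta+\beta u_i+\alpha v_i\pmod J
\]
for constants $\alpha,\beta$.
Hence the cubic part of $\tilde p$ equals $\sum_{i=1}^su_iv_iw_i$ for some linear forms $w_i$.
The trilinear part of $u_iv_iw_i$ is a sum of six rank-one tensors, one for each way of matching the three factors with $A,B,C$.
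So the trilinear part of $\tilde p$ is a sum of $6s$ rank-one tensors, and it differs from that of $p$ by $O(\eps)$.
\end{proof}

\section{Lifting Border Rank Lower Bounds by Row Operations}\label{sec:lift}

This section proves that polynomials vanishing on low-rank matrices are as hard as matrix multiplication.
We start by trading such a polynomial for one that is invariant under downward row operations.

\begin{lemma}\label{lem:invariant}
Let $f$ be a nonzero polynomial in the entries of an $n\times m$ matrix.
Let $r$ be the least rank of a matrix at which $f$ is nonzero, and suppose that $r\ge1$.
Then there is a polynomial $h$ over $\F$ in the entries of an $r\times r$ matrix $X=(x_{i,j})$ with the following properties.
\begin{enumerate}
\item $h(LX)=h(X)$ for every unit lower triangular matrix $L$ with polynomial entries.
\item $\frac{\partial h}{\partial x_{i,i}}(I)\neq0$ for $1\le i\le r$.
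\item $\bmc(h)\le\bmc(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ and $Z=(z_{i,j})$ be matrices of variables of sizes $n\times r$ and $r\times m$, and let $T=\diag(\eps,\eps^2,\ldots,\eps^r)$.
The polynomial $f(YTZ)$ is nonzero, since at $\eps=1$ the product $YTZ$ ranges over all matrices of rank at most $r$.
So there are an integer $q\ge0$ and a nonzero $g\in\F[Y,Z]$ with
\begin{equation}\label{eq:lowest}
f(YTZ)=\eps^q g(Y,Z)+O(\eps^{q+1}).
\end{equation}
We will take $h(X)=g(Y_0,XZ_0)$ for suitable matrices $Y_0,Z_0$ over $\F$.

\emph{Property 1.}
Let $L$ be unit lower triangular, with new variables below the diagonal.
The $(i,j)$ entry of $L'=TLT^{-1}$ is $\eps^{i-j}L_{i,j}$, so $L'=I+O(\eps)$.
Applying \eqref{eq:lowest} to both sides of $f(YT(LZ))=f((YL')TZ)$ and comparing coefficients of $\eps^q$ gives
\[
g(Y,LZ)=g(Y,Z).
\]
Thus property 1 holds for any choice of $Y_0,Z_0$.

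\emph{Property 2.}
If row $i$ of $Z$ is set to zero, then $YTZ$ has rank less than $r$, so $f(YTZ)$ vanishes, and therefore so does $g$.
Hence every monomial of $g$ has positive degree in row $i$ of $Z$.
The polynomial
\[
g_i=\sum_{j=1}^m z_{i,j}\frac{\partial g}{\partial z_{i,j}}
\]
is obtained from $g$ by multiplying each monomial by this degree.
Since $\F$ has characteristic zero, $g_i\ne0$.
Choose $(Y_0,Z_0)$ to be a point at which $g_1\cdots g_r$ is nonzero.
By the chain rule, $\frac{\partial h}{\partial x_{i,i}}(I)=g_i(Y_0,Z_0)\neq0$.

\emph{Property 3.}
Take an optimal circuit for $f+O(\eps)$ and replace $\eps$ by $\eps^{q+1}$ in all of its constants, so that it computes $f+O(\eps^{q+1})$.
Feed it the entries of $Y_0TXZ_0$, which are linear forms in $X$ with coefficients in $\F[\eps]$.
By \eqref{eq:lowest}, the output is $\eps^qh(X)+O(\eps^{q+1})$.
Scaling by $\eps^{-q}$ gives $h+O(\eps)$, and no multiplication gate has been added.
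\end{proof}

\begin{remark}
The degeneration in \cite[Proposition~3.5]{AF22} reaches an explicit product of leading principal minors.
To do so, it controls both row and column operations and isolates a single term in the straightening basis.
Lemma~\ref{lem:invariant} asks for less: $h$ need not be invariant under column operations, and many terms may survive in \eqref{eq:lowest}.
This is why the weights $1,\ldots,r$ suffice, whatever the degree of $f$.
\end{remark}

We can now read off matrix multiplication from $h$.

\begin{theorem}\label{thm:lb}
Let $k\ge1$, and let $f$ be a nonzero polynomial that vanishes on all $n\times m$ matrices over $\F$ of rank less than $3k$.
Then $\bmc(f)\ge\frac16\brank(k)$.
\end{theorem}

\begin{proof}
Let $r\ge3k$ and $h$ be as in Lemma~\ref{lem:invariant}.
Replacing $h(X)$ by $h(\diag(X,I_{r-3k}))$ preserves all three properties, so we may assume that $X$ is $3k\times3k$.

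Consider the gradient $\bigl(\frac{\partial h}{\partial x_{i,j}}(I)\bigr)_{i,j}$.
Its entries below the diagonal are zero, because $h$ is constant on unit lower triangular matrices by property 1.
Its diagonal entries are nonzero by property 2.
Hence its bottom-right $k\times k$ block $\Lambda$ is invertible.

Let $A,B,C$ be $k\times k$ matrices of variables.
Block elimination gives
\[
\begin{pmatrix}I&0&0\\0&I&0\\-A&AB&I\end{pmatrix}
\underbrace{\begin{pmatrix}I&B&0\\0&I&C\\A&0&I\end{pmatrix}}_{M}
=I+\underbrace{\begin{pmatrix}0&B&0\\0&0&C\\0&0&ABC\end{pmatrix}}_{D},
\]
so $h(M)=h(I+D)$ by property 1.
Expand $h(I+D)$ as a polynomial in the entries of $D$.
The nonzero entries are homogeneous in $(A,B,C)$, of degrees $(0,1,0)$, $(0,0,1)$, or $(1,1,1)$.
A product of them has degree $(1,1,1)$ only if it consists of a single entry of $ABC$.
The trilinear part of $h(M)$ is therefore
\[
\sum_{i,j=1}^k\Lambda_{i,j}(ABC)_{i,j}=\tr(\Lambda^{\top}ABC).
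\]
As $\Lambda$ is invertible, this tensor has border rank $\brank(k)$.
The entries of $M$ are constants and variables, so Lemma~\ref{lem:trilinear} and property 3 yield
\[
\brank(k)\le6\,\bmc(h(M))\le6\,\bmc(h)\le6\,\bmc(f).\qedhere
\]
\end{proof}

Any polynomial in the ideal generated by the $r\times r$ minors vanishes on the matrices of rank less than $r$.
Theorems~\ref{thm:lb} and~\ref{thm:lm} thus give the following bound for that ideal.

\begin{corollary}
For $r\ge3$, each nonzero $f$ in the ideal generated by the $r\times r$ minors of a matrix of variables satisfies
$\bmc(f)\ge\frac16\brank(\lfloor r/3\rfloor)\ge\bigl(\frac1{27}-o(1)\bigr)r^2$.
\end{corollary}

\section{Constructing the Generator}

It remains to restate Theorem~\ref{thm:lb} in terms of identity testing.
This gives \cite[Theorem~4.1]{And22}.

\begin{theorem}\label{thm:hsg}
Let $\F$ have characteristic zero, let $n\ge1$ and $s\ge0$, and let $k=\brank^{-1}(6s+1)$.
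The closure of $n$-variate circuits of multiplicative complexity $s$ is hit by an explicit degree-two generator of seed length at most $\min\{8\sqrt n,\,6\lceil\sqrt n\,\rceil\}\cdot k$.
\end{theorem}

\begin{proof}
Let $N=\lceil\sqrt n\,\rceil$, and identify the $n$ variables with $n$ of the entries of an $N\times N$ matrix.
The generator outputs these entries of the map $\mathcal G_{N,3k-1}$ from Construction~\ref{cons:gen}.
If it fails to hit a nonzero polynomial $f$, then $f$ vanishes on all matrices of rank less than $3k$.
Theorem~\ref{thm:lb} then gives $6\,\bmc(f)\ge\brank(k)>6s$, so $f$ lies outside the closure.

The seed length is $2N(3k-1)<6Nk$.
For $n\ge9$ we have $N\le\sqrt n+1\le\frac43\sqrt n$, so this is also at most $8\sqrt n\,k$.
For $n<9$ we use the map $(y_1z_1,\ldots,y_nz_n)$ instead, which hits every nonzero polynomial and has seed length $2n\le6\sqrt n$.
\end{proof}

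The proof works for any $k$ with $\brank(k)>6s$, so every known lower bound on border rank gives a concrete generator.
Theorem~\ref{thm:lm} allows $k=(1+o(1))\sqrt{3s}$.

\begin{corollary}
As $n,s\to\infty$, the closure of $n$-variate circuits of multiplicative complexity $s$ is hit by an explicit generator of seed length $(6\sqrt3+o(1))\sqrt{ns}$.
\end{corollary}

Finally, we recover the win-win statement of \cite{And22}.

\begin{corollary}
Either $\omega=2$ over $\F$, or there exist constants $\eta,\delta>0$ with $2\omega\eta+2\delta<\omega-2$.
For any such constants, an explicit generator of seed length $O(n^{1-\eta})$ hits the $n$-variate circuits of multiplicative complexity $O(n^{1+\delta})$.
Those among them of polynomial size and degree can be tested for zero deterministically with $\exp(O(n^{1-\eta}\log n))$ field operations.
\end{corollary}

\begin{proof}
The inequality says that $\omega(\frac12-\eta)>1+\delta$.
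By Theorem~\ref{thm:bini}, the choice $k=\lceil n^{1/2-\eta}\rceil$ satisfies $\brank(k)>6s$ when $s=O(n^{1+\delta})$ and $n$ is large.
The resulting seed length is $\ell=O(n^{1-\eta})$.
If $f$ has degree at most $d=n^{O(1)}$, then its composition with the generator has degree at most $2d$, so it suffices to evaluate that composition on $\{0,1,\ldots,2d\}^\ell$.
\end{proof}

\end{document}
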